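\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\wall}{\text{\$}}
\newcommand{\mk}{\text{\#}}
\newcommand{\home}{{\vdash}}
\newcommand{\hr}[1]{\overrightarrow{#1}}
\newcommand{\hl}[1]{\overleftarrow{#1}}
\newcommand{\Qt}{Q_{\mathrm{trip}}}
\newcommand{\Qr}{Q_{\mathrm{rest}}}
\newcommand{\ty}[1]{\textsf{#1}}

\title{A mixing cellular automaton that is not mean sensitive}
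\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every transitive cellular automaton is sensitive. We show that the mean version of this theorem is false, by constructing a reversible cellular automaton on a full shift that is topologically mixing and almost mean equicontinuous. Its periodic points are dense and it preserves the uniform measure, but every dense orbit converges in density to one constant configuration. In particular, it has no ergodic measure of full support. We also show that this convergence is the only way in which a transitive cellular automaton can fail to be mean sensitive.
\end{abstract}

\section{Introduction}

A dynamical system is \emph{sensitive} if every open set contains two points whose orbits separate at some time. It is \emph{mean sensitive} if the separation can be arranged for a fixed positive proportion of the time. Each notion comes with a dichotomy. A transitive system is sensitive or almost equicontinuous \cite{AAB}, and it is mean sensitive or almost mean equicontinuous \cite{LTY,GR}. For general systems both sides of both dichotomies occur.

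Cellular automata (CA) are more rigid. K\r{u}rka showed that they satisfy the first dichotomy without any transitivity assumption \cite{Kurka}. Codenotti and Margara showed that a transitive CA is always on the sensitive side \cite{CM}. De los Santos Ba\~nos and Garc\'ia-Ramos began the study of the mean notions for CA \cite{SG1,SG2}. They proved that K\r{u}rka's theorem has no mean version, and they divided CA into four non-empty classes: almost equicontinuous, almost mean equicontinuous but sensitive, neither almost mean equicontinuous nor mean sensitive, and mean sensitive. Their examples depend on doors that never move, so they are not transitive. By the results just quoted, a transitive CA belongs to the second class or to the fourth. This leaves the question of whether the Codenotti--Margara theorem has a mean version: is every transitive CA mean sensitive?

There is evidence for a positive answer. A CA that is ergodic for the uniform measure is mean sensitive (see Proposition \ref{prop:structure}), and for group CA transitivity, mixing and ergodicity are equivalent (see \cite{CDM}). A transitive system with positive entropy and the shadowing property is also mean sensitive \cite{GLZ}.

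In this paper we answer the question negatively. We first prove that if a transitive CA is not mean sensitive, then all its dense orbits converge in density to a single constant configuration (Proposition \ref{prop:structure}). We then construct a reversible, topologically mixing CA on a full shift with this behaviour (Theorem \ref{thm:main}). Hence exactly two of the four classes contain transitive CA. The example is chaotic in the sense of Devaney, and yet neither the uniform measure nor any other fully supported measure is ergodic for it.

The closest earlier examples are shift maps on specially built subshifts. Weiss constructed a transitive subshift with dense periodic points and no ergodic measure of full support \cite{Weiss}; see \cite{FKKL} for a mixing one. Mixing systems and Devaney chaotic systems that are not mean sensitive appear in \cite{LTY} and \cite{GLZ}, respectively. In such constructions the unwanted points are left out of the phase space. T\"orm\"a constructed a non-nilpotent CA all of whose orbits converge in density to a constant configuration \cite{Torma}. That CA is not surjective, so it can destroy unwanted patterns. A reversible CA on a full shift can do neither. We need a finite word that controls the statistics of a cell against \emph{every} continuation, although suitable continuations must be able to replace this word by any other.

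The idea of a finite word that filters the influence of its surroundings comes from the Pacman CA of \cite{SG1}. We also use two standard tools of reversible computation. One is to record a history and then run backwards \cite{Bennett}. The other is to embed Turing machines in a reversible CA with one head per segment, reversing a head when it is stuck \cite{KO}.

\section{Definitions and preliminaries}

A \textbf{topological dynamical system (TDS)} is a continuous map $T$ of a compact metric space $(X,d)$. It is \textbf{transitive} if for all non-empty open sets $U,V$ we have $U\cap T^{-t}V\neq\emptyset$ for some $t>0$, and \textbf{mixing} if this holds for all large $t$. A point is \textbf{transitive} if its forward orbit is dense. In a transitive TDS such points form a residual set.

Let $A$ be a finite set with at least two elements. On the \textbf{full shift} $A^\ZZ$ we use the metric $d(x,y)=2^{-\min\{|i|:\,x_i\neq y_i\}}$ and the shift map $(\sigma x)_i=x_{i+1}$. A \textbf{subshift} is a closed set $X\subseteq A^\ZZ$ with $\sigma X=X$. A \textbf{cellular automaton} on $X$ is a continuous map $T:X\to X$ that commutes with $\sigma$, and it is \textbf{reversible} if it is bijective. We write $T^tx_i$ for the $i$th coordinate of $T^tx$.

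We will use the following fact \cite[Theorem 7.2.7]{LM}: if $U$ and $V$ are rectangular matrices over the non-negative integers, then the edge shifts of $UV$ and $VU$ are conjugate.

\subsection{Sensitivity, equicontinuity and dichotomies}

For a TDS $(X,T)$ put
\[
\bar d(x,y)=\limsup_{N\to\infty}\frac1N\sum_{t=0}^{N-1}d(T^tx,T^ty).
\]
This is a pseudometric, and $\bar d(Tx,Ty)=\bar d(x,y)$.

\begin{definition}
Let $(X,T)$ be a TDS.
\begin{enumerate}
\item A point $x$ is a \textbf{mean equicontinuity point} if $\bar d(x,y)\to0$ as $y\to x$. The system is \textbf{almost mean equicontinuous} if these points form a residual set.
\item The system is \textbf{mean sensitive} if there is $\e>0$ such that every non-empty open set contains points $x,y$ with $\bar d(x,y)>\e$.
\item The orbit of $x$ \textbf{converges in density} to $c\in X$ if $\frac1N\sum_{t<N}d(T^tx,c)\to0$.
\end{enumerate}
\end{definition}

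All these notions are preserved by topological conjugacy.

\begin{theorem}[\cite{LTY,GR}]\label{thm:dich}
A transitive TDS is almost mean equicontinuous if and only if it is not mean sensitive.
\end{theorem}

For CA the first alternative takes a very particular form.

\begin{proposition}\label{prop:structure}
Let $T$ be a transitive CA on a full shift that is not mean sensitive. Then there is a constant configuration $c$ with $Tc=c$ such that the orbit of every transitive point converges in density to $c$. Moreover, $T$ has no ergodic invariant measure of full support.
\end{proposition}

\begin{proof}
Let $\e>0$ and choose a non-empty open set $U$ of $\bar d$-diameter at most $\e$. Choose a $\sigma$-periodic point $z\in U$. Its $T$-orbit is eventually periodic.

Fix $k\geq0$. We use Moothathu's argument for the weak mixing of transitive CA \cite{Moo}. Since $T$ is onto, the open sets $U\cap\sigma^{-j}T^{-k}U$ and $U\cap\sigma^{-j}U$ are non-empty for large $j$. Take $x$ in the first set with $T^tx$ in the second, and put $y=\sigma^jx$. Then $T^tx,T^ty\in U$, so $\bar d(x,y)\leq\e$. Also $x,T^ky\in U$, so
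\[
\bar d(T^kz,z)\leq\bar d(T^kz,T^kx)+\bar d(T^kx,T^ky)+\bar d(T^ky,z)\leq3\e .
\]
Averaging over $k$, we find a point $c_\e$ on the limit cycle of $z$ whose average distance to that cycle is at most $3\e$. Every transitive point $x$ enters $U$, and hence
\[
\limsup_{N\to\infty}\frac1N\sum_{t<N}d(T^tx,c_\e)\leq4\e .
\]
Thus $d(c_\e,c_{\e'})\leq4\e+4\e'$. So $c_\e$ tends to a limit $c$ as $\e\to0$, and every transitive point converges in density to $c$. If $x$ is transitive then so are $\sigma x$ and $Tx$, which gives $\sigma c=Tc=c$.

For an ergodic measure of full support, almost every point is transitive. By the ergodic theorem the measure would be the point mass at $c$, a contradiction.
\end{proof}

\section{Example: The Printer CA}

We define the CA in three steps. First we give the subshift and the local rule in terms of some finite data. Next we define programs, and then we specify the data. The heuristics come after the definition.

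\subsection{Machines}

The data are:
\begin{itemize}
\item a finite set $\Gamma$ of \textbf{core symbols};
\item a finite set $I\supseteq\Gamma$ of \textbf{inert symbols}, such that $I\setminus\Gamma$ contains the \textbf{blank} $0$, the \textbf{marker} $\mk$ and the \textbf{wall} $\wall$;
\item a finite set $Q$ of states, with disjoint subsets $\Qt$ and $\Qr$;
\item a permutation $\eta$ of $Q$, and permutations $\rho,\lambda$ of $Q\times\Gamma$ that fix $(q,\gamma)$ whenever $q\in\Qt\cup\Qr$.
\end{itemize}
The alphabet $A$ consists of $I$, the symbols $\home$, $\bar0$ and $\bar\gamma$ (for $\gamma\in\Gamma$), and the \textbf{heads} $\hr q$ and $\hl q$ (for $q\in Q$). A \textbf{machine} is a word
\[
\home\,\bar\gamma_1\cdots\bar\gamma_i\,\bar0^j\,h\qquad(i,j\geq0),
\]
where $h$ is a head, and $j=0$ unless the state of $h$ is in $\Qt$. A word is \textbf{complete} if it is a concatenation of inert symbols and machines. A point ${}^\infty\wall\,w\,\wall^\infty$ with $w$ complete is called \textbf{finite}. Let $X$ be the closure of the set of finite points.

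The CA will be $T=S\circ O$. The map $S$ moves all heads at once, by the following rules.
\begin{enumerate}[(S1)]
\item $\hr q\,\gamma\to\bar\gamma'\,\hr{q'}$ with $(q',\gamma')=\rho(q,\gamma)$, if the head is not preceded by $\bar0$.
\item $\hr q\,0\to\bar0\,\hr q$, if $q\in\Qt$.
\item $\hr q\to\hl q$, if neither (S1) nor (S2) applies. Such a head is \textbf{blocked}.
\item $\bar\gamma\,\hl q\to\hl{q'}\,\gamma'$ with $(q',\gamma')=\lambda(q,\gamma)$.
\item $\bar0\,\hl q\to\hl q\,0$.
\item $\home\,\hl q\to\home\,\hr{\eta(q)}$.
\end{enumerate}

Suppose the head stands next to $\home$. The maximal word over $\Gamma$ that follows it is the \textbf{core} of the machine, and we denote its length by $\ell$. A \textbf{round} lasts from one application of (S6) to the next. In a round whose state is in $\Qt$, called a \textbf{trip}, the head crosses the core and the blanks after it, and then returns. In every other round it turns at the end of the core, so the round lasts $2\ell+2$ time steps. A round whose state is in $\Qr$ is a \textbf{rest}.

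A word $\home\,h$ is \textbf{freezable} if the state of $h$ is in $\Qr$. A machine is freezable at the start and at the end of each rest. These two times differ by the odd number $2\ell+1$.

The map $O$ acts at the far end of each trip. Fix a cyclic permutation $c\mapsto c^+$ of $I\setminus\{\wall\}$, and an injection $\kappa$ from the heads with state in $\Qr$ to $(I\setminus\{\wall\})^2$. There are eight \textbf{types} of operation. In the following table $*$ is the head.
\[
\begin{array}{ll}
\ty{idle},\ \ty{hold} & \text{always applicable, with no effect}\\
\ty{stop} & \text{never applicable}\\
\ty{test} & {*}\,\mk\,\wall\ \to\ {*}\,\mk\,\wall\\
\ty{advance} & {*}\,\mk\,0\ \to\ \bar0\,{*}\,\mk\\
\ty{open} & {*}\,\mk\,\wall\ \to\ {*}\,\mk\,0\\
\ty{change} & {*}\,\mk\,c\ \to\ {*}\,\mk\,c^+\quad(c\in I\setminus\{\wall\})\\
\ty{freeze} & {*}\,\mk\,\home\,h\ \to\ {*}\,\mk\,\kappa(h)\quad(\home\,h\text{ freezable})
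\end{array}
\]
Read from left to right, a line gives the \textbf{forward operation}. Read from right to left, it gives the \textbf{backward operation}.

Apart from some dummy states, which $O$ ignores, a state in $\Qt$ carries a type, a \textbf{side} in $\{\text{low},\text{high},\bot\}$ and a \textbf{flag} in $\{0,1\}$. Changing the side or the flag gives another state in $\Qt$. Under $O$, each blocked head with such a state makes an \textbf{attempt}, as follows.
\begin{enumerate}[(O1)]
\item If the side is low and the forward operation is applicable, it is performed and the side becomes high. If the side is high and the backward operation is applicable, it is performed and the side becomes low. In both cases the attempt \textbf{succeeds}.
\item If the side is low and the forward operation is not applicable, the flag is flipped.
\item If the flag is $1$ and the backward operation is not applicable, the sides high and $\bot$ are exchanged.
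\end{enumerate}
In the remaining cases nothing happens. There is one exception. If the type is \ty{test}, the flag is $1$ and the head is followed by $\mk\wall$, then neither operation counts as applicable, and (O2) is suspended.

\begin{lemma}\label{lem:rev}
The map $T=S\circ O$ is a reversible CA on $X$.
\end{lemma}

\begin{proof}
Both maps are local and preserve $X$. Under $S$, different heads change different cells and do not affect which rule applies to another head. The last move of a head $\hr q$ is determined by its left neighbour. The last move of a head $\hl q$ was (S4) if it is followed by a core symbol and not preceded by $\bar0$. It was (S5) if $q\in\Qt$ and the head is followed by $0$, and (S3) otherwise. In each case there is exactly one predecessor, so $S$ is bijective.

For a single head, (O1)--(O3) define an involution that leaves the head blocked. Two attempts change different cells, and neither affects the outcome of the other, because a head making an attempt is never freezable. Hence the attempts commute and $O$ is an involution.
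\end{proof}

\begin{remark}\label{rem:local}
The following facts are immediate from the rules.
\begin{enumerate}[(a)]
\item A machine can be affected from the left only by a forward \ty{freeze}, and hence only during a rest. Until that happens, it is the only machine that can change the inert cells between its head and the next $\home$.
\item A wall can be removed only by a forward \ty{open}, and no machine acts across a wall.
\item Forward operations create neither walls nor symbols $\home$.
\end{enumerate}
\end{remark}

\subsection{Programs}

An \textbf{instruction} consists of a type, a choice of which of its two ends (left or right) is low and which is high, and a \textbf{delay bit} at each end.

\begin{definition}\label{def:program}
Let $m,K\geq2$ and $n=3m+1$, and let $P$ be a positive multiple of $(n^n)!$. An \textbf{arm} is a sequence of instructions, indexed by $0,\dots,(nK+1)P$, whose left ends are low and which satisfies the conditions below. Here $e_j$ denotes the instruction with index $jP$; these are the \textbf{main} instructions.
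\begin{enumerate}
\item All instructions that are not main have type \ty{idle}.
\item $e_0$ has type \ty{stop} and $e_{nK+1}$ has type \ty{test}.
\item $e_K,e_{2K},\dots,e_{nK}$ have type \ty{advance}. The other main instructions have type \ty{idle}, \ty{open}, \ty{change} or \ty{freeze}.
\item Call $e_{(i-1)K+1},\dots,e_{iK-1}$ the $i$th \textbf{block}. Block $m+1$ has one \ty{open} and is otherwise \ty{idle}. All later blocks are entirely \ty{idle}.
\end{enumerate}
A \textbf{program} consists of an arm, followed by $H\geq n^2KP$ instructions of type \ty{hold}, followed by the mirror image of a second arm with the same parameters. At each boundary between consecutive instructions, exactly one of the two adjacent delay bits must be $1$.
\end{definition}

The set of programs is decidable, and it does not depend on $A$. A \textbf{pointer} into a program is one of its instructions together with a side. It is \textbf{legal} unless it is at the low side of a \ty{stop}. In an arm, we call the direction towards the \ty{test} \textbf{up} and the opposite direction \textbf{down}.

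\subsection{The control}

Let $\Gamma=\Sigma_1\times\Sigma_2\times\Sigma_3$. The set $\Sigma_1$ consists of the instructions, each with an extra mark bit. The sets $\Sigma_2$ and $\Sigma_3$ are the alphabets of a work tape and a history tape, and each has a symbol called empty.

A non-dummy state consists of a control part and a register holding an element of $\Gamma$. The register and the core together form three cyclic tapes of length $\ell+1$, with the scanned squares in the register. If $\rho$ exchanges the $i$th entries of the register and the cell, then in one round the $i$th tape head moves one square to the left. If $\lambda$ does so, it moves one square to the right. Thus, for each value of the control part, we may prescribe a move on each tape. The moves are carried out during the round, and $\eta$ is applied at its end.

\medskip
\noindent\emph{The checker.} The checker is a deterministic Turing machine on the first two tapes, which can also read the side. It works as follows.
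\begin{enumerate}
\item It rejects if the scanned instruction is marked, or if it is a \ty{stop} and the side is low. Otherwise it marks the scanned square.
\item It walks left to a \ty{stop} whose left end is low. It then walks right to a \ty{stop} whose right end is low, copying the instructions to the work tape, and walks back to the mark. It rejects if it meets any other \ty{stop} or a second mark.
\item It decides whether the copied word is a program.
\end{enumerate}
The checker keeps the used part of the work tape non-empty and enclosed by end markers. It rejects if a square that it is about to add to this part is not empty. So an accepting run does the same work as it would on an infinite empty tape. The walk in step 2 has the same length wherever in the word it starts.

We may assume that the moves of the checker are determined by the state it has just entered, and that its initial state $s_0$ makes no move and is never re-entered. Let each transition also write the old state and scanned symbols on the history tape and move right on that tape. The transition is undefined if the history square is not empty. In this way we obtain an injective partial transition function $\delta$. A run continues until $\delta$ is undefined. It \textbf{accepts} if it ends in the accepting state, and \textbf{rejects} otherwise. We have the following properties.
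\begin{enumerate}[(C1)]
\item Every run of $\delta$ or of $\delta^{-1}$ has at most $\ell+1$ steps, since each step fills or empties a history square.
\item If the run from $s_0$ accepts, then the scanned instruction and the side form a legal pointer into a program $\pi$ on the first tape, and $|\pi|\leq\ell+1$. The number $t_\pi\geq|\pi|$ of steps depends only on $\pi$. With the same work and history tapes, the run from any other legal pointer into $\pi$ also accepts.
\item Every unmarked program is accepted, from every legal pointer, if the work and history tapes are empty and $\ell$ is large enough.
\end{enumerate}

\noindent\emph{The states.} The control part of a basic state consists of a side, a flag, a bit $b$ and a mode. The mode is $(s,+)$ or $(s,-)$, where $s$ is a state of the checker. If $b=1$ there is one further mode, called \emph{step}. Mode $(s,+)$ makes the moves of $s$, and mode $(s,-)$ makes the opposite moves. Define $\eta$ as follows.
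\begin{itemize}
\item In mode $(s,+)$, apply $\delta$ if it is defined. Otherwise pass to $(s,-)$, flipping $b$ if $s$ is the accepting state and flipping the flag if it is not.
\item In mode $(s,-)$ with $s\neq s_0$, apply $\delta^{-1}$ if it is defined. Otherwise pass to $(s,+)$.
\item In mode $(s_0,-)$, pass to $(s_0,+)$ if $b=0$, and to \emph{step} if $b=1$. From \emph{step}, pass to $(s_0,+)$.
\end{itemize}
In mode \emph{step} the pointer leaves the scanned instruction through the end named by the side, and enters the neighbouring instruction. The new side is the end through which it enters. (During this round the side is stored as left or right, instead of low or high.) If the side is $\bot$, the pointer stays where it is. This defines a permutation of the basic states.

Next we subdivide some transitions of $\eta$ by new states, which keep the same registers and move no tape.
\begin{enumerate}[(I1)]
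\item In $(s_0,-)\to(s_0,+)$ we insert a trip. Its type is that of the scanned instruction.
\item In $(s_0,-)\to\textit{step}$ we insert an ordinary round if the delay bit at the end named by the side is $1$. We also insert a rest if the scanned instruction is a \ty{hold} or the side is $\bot$.
\item In $(s,-)\to(s,+)$ with $s\neq s_0$ we insert a rest.
\item In $(s,+)\to(s,-)$ with $s$ not accepting we insert a rest, unless $b=0$ and the side is high.
\end{enumerate}
So far nothing depends on $I$, and $|\Gamma|$ is even. Take $|I|$ large and even, and add dummy states so that
\begin{equation}\label{eq:count}
2|\Qt|=|I|+|\Gamma|,\qquad 2|Q\setminus\Qt|=|I|\,|\Gamma| .
\end{equation}
The dummy states move no tape and are permuted cyclically by $\eta$. Those not in $\Qt$ are put in $\Qr$, and there is at least one of them. Since $2|\Qr|\leq|I||\Gamma|\leq(|I|-1)^2$, the injection $\kappa$ exists. This completes the definition of $(X,T)$.

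\begin{lemma}\label{lem:full}
The system $(X,T)$ is conjugate to a CA on a full shift.
\end{lemma}

\begin{proof}
Put $i=|I|$ and $c=|\Gamma|$. Consider a graph with three vertices, which record whether the last symbol read was inert or a head, was $\home$ or some $\bar\gamma$, or was $\bar0$. By \eqref{eq:count}, $X$ is conjugate to the edge shift of
\[
M=\begin{pmatrix}i&1&0\\ ic+i+c&c&1\\ i+c&0&1\end{pmatrix}.
\]
The characteristic polynomial of $M$ is $z^2(z-N)$, where $N=i+c+1$. Hence $M^2$ has rank one and trace $N^2$. So $M^2=UV$ for a column $U$ and a row $V$ of non-negative integers, and $VU=N^2$. Therefore $(X,\sigma^2)$ is conjugate to the full shift on $N^2$ symbols. Finally, $T$ commutes with $\sigma^2$.
\end{proof}

\subsection{Heuristics and first properties}

\begin{example}
Here is a successful forward \ty{advance} by a machine with $\ell=1$. Time runs down the page.
\[
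\begin{array}{cccccc}
\home&\hr q&\gamma&0&\mk&0\\
\home&\bar\gamma&\hr q&0&\mk&0\\
\home&\bar\gamma&\bar0&\hr q&\mk&0\\
\home&\bar\gamma&\bar0&\bar0&\hl{q'}&\mk\\
\home&\bar\gamma&\bar0&\hl{q'}&0&\mk\\
\home&\bar\gamma&\hl{q'}&0&0&\mk\\
\home&\hl{q'}&\gamma&0&0&\mk
\end{array}
\]
\end{example}

From now on we consider only orbits of finite points, in which every round ends.

A \textbf{check} is the sequence of rounds from mode $(s_0,+)$ to the next mode $(s_0,-)$. It runs the checker forwards and then backwards, so it restores the tapes. It flips $b$ if the run accepts, and flips the flag if the run rejects. A machine that starts an accepting check is a \textbf{printer}.

Attempts and steps preserve the legality of a pointer. By (C2), all later checks of a printer accept, and it repeats the cycle
\[
\text{trip},\quad\text{check},\quad\text{step},\quad\text{check}.
\]
Its pointer keeps its direction after a successful attempt. It reverses direction after a failed one, unless the side becomes $\bot$. A printer rests only when its pointer is on a \ty{hold} or its side is $\bot$.

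The time from one attempt of a printer to the next is a \textbf{beat}. Suppose its $\home$ is at position $z$ and its marker is at position $y$. Not counting time spent frozen, the beat lasts
\begin{equation}\label{eq:beat}
2(y-z-1)+(4t_\pi+5+r)(2\ell+2),
\end{equation}
where $r\in\{0,1,2\}$ is the number of rounds inserted by (I2).

We can now explain the dynamics.
\begin{itemize}
\item Going up an arm, a printer erases the word to its right, freezing the machines it meets. Going down, it prints a word.
\item A printer with two suitable arms erases one word and later prints another. This will give mixing.
\item A printer that fails to erase a word puts back what it took. It cannot be interrupted in the meantime, because it does not rest.
\item A printer that succeeds spends almost all its time on \ty{hold} instructions, with blanks between its core and its marker. Whatever it prints, it erases again.
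\item A machine that is not a printer cannot get further than one operation.
\end{itemize}

For mixing we need to know that no machine can avoid being erased.

\begin{lemma}\label{lem:rest}
A machine that is never frozen rests infinitely often.
\end{lemma}

\begin{proof}
This is clear for dummy states. If the machine reaches mode $(s_0,-)$ only finitely often, then by (C1) it passes through (I3) infinitely often. So assume that it makes infinitely many checks.

Suppose that all these checks reject. If the machine eventually stops resting, then by (I4) we eventually have $b=0$ and side high at every check. The machine then alternates checks and trips. Each check flips the flag, and an attempt from the high side does not. But an attempt from the high side with flag $1$ ends with side low or $\bot$, a contradiction.

Now suppose that the machine is a printer which eventually stops resting. Then its pointer eventually stays in one arm and its side is never $\bot$. Failures on the way down and on the way up alternate. By (O3), each failure on the way down occurs with flag $0$. By (O2), the next failure on the way up sets the flag to $1$. The following failure on the way down then produces $\bot$, a contradiction.
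\end{proof}

\section{The Printer CA is not mean sensitive}

We begin by showing that a machine which breaks into a region either repairs it or takes it over.

\begin{lemma}\label{lem:visit}
Suppose that a machine $M$ performs a forward \ty{open} or \ty{freeze}. Then one of the following happens, and $M$ does not rest before it is over.
\begin{enumerate}[(i)]
\item The next check of $M$ rejects, and its next attempt undoes the operation.
\item $M$ is a printer. Its pointer moves up, fails once, and moves down through the same instructions until it has undone the first operation. Each backward operation restores the symbols replaced by the corresponding forward operation.
\item $M$ is a printer. Its pointer moves up and crosses the \ty{test}, with flag $0$.
\end{enumerate}
We call this period a \textbf{visit}.
\end{lemma}

\begin{proof}
After the operation we have $b=0$ and side high. If the next check rejects, then (I4) inserts no rest and the pointer does not move. By Remark \ref{rem:local}(a), the cells written by $M$ are unchanged at the next attempt. This gives (i).

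Otherwise $M$ is a printer moving up an arm. If no attempt fails, we have (iii). Suppose that one fails, so that $M$ starts to move down. We claim that each backward operation of the visit finds the cells exactly as the forward operation left them.

By induction, the later operations of $M$ have already been undone. By Remark \ref{rem:local}(a), the only other possible source of change is a machine that $M$ has just unfrozen. Say its $\home$ is at position $a$. It acts only on cells $\geq a$. Before freezing this machine, $M$ had not written on any of these cells during the visit. Indeed, it would then have written on cell $a$ itself, and by Remark \ref{rem:local}(c) that cell could not have held $\home$ afterwards. This proves the claim.

So all the backward attempts succeed, the side is never $\bot$, and $M$ does not rest.
\end{proof}

Small machines cannot cross a long blank margin.

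\begin{lemma}\label{lem:margin}
Let $m\geq2$. Suppose that the cells $[a,a+2m]$ hold $\wall\,0^{2m}$ at the start of some time interval. Suppose also that during this interval the wall at $a$ is opened only by machines whose $\home$ lies in $[a-m,a-1]$. Then, throughout the interval, these cells hold $\wall\,0^{2m}$ except during visits of types (i) and (ii), and no such visit reaches beyond the cell $a+m$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:local}(b), the cells can change only during a visit. If the visitor is a printer, then by (C2) its program has fewer than $m$ instructions. So it makes fewer than $m$ advances and reads no cell beyond $a+m$. It meets no wall and creates none, so its \ty{test} cannot succeed. Now apply Lemma \ref{lem:visit}.
\end{proof}

For a complete word $w$, define $\Phi(w)$ by
\[
T({}^\infty\wall.w\,\wall^\infty)={}^\infty\wall.\Phi(w)\,\wall^\infty,\qquad|\Phi(w)|=|w|,
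\]
whenever such a word exists. The partial map $\Phi$ is injective.

Suppose that a printer has a wall at a position $p+1$ to the right of its marker. We call the word between the marker and this wall its \textbf{window}. Since attempts commute, we may regard the printer as acting first in each time step.

\begin{lemma}\label{lem:window}
Consider a printer with $n\geq|A|$. Suppose that just after an attempt at a main instruction its window is $w$, with $|w|\leq n$. Suppose that the pointer then travels to an adjacent main instruction of the same arm, taking $s$ time steps, and that meanwhile no machine opens the wall at $p+1$. Then the printer finds the window $\Phi^s(w)$, and $\Phi^P(w)=w$.
\end{lemma}

\begin{proof}
The printer makes only \ty{idle} attempts and does not rest. So the window evolves under $\Phi$ for $s\geq P\geq n^n$ steps. There are at most $|A|^n\leq n^n$ words of length $|w|$, and $\Phi$ is injective. Hence $w$ is periodic, with period at most $n^n$. This period divides $P$.
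\end{proof}

The next lemma is the reason for the conditions in Definition \ref{def:program}. It holds whatever word the arm prints.

\begin{lemma}\label{lem:print}
Suppose that a printer with $n\geq|A|$ and flag $0$ crosses a \ty{test} downwards, with its marker at $p$. Then its pointer moves down until the first failure, moves up again without failing, and crosses the same \ty{test} with flag $0$. The marker is then back at $p$. The printer does not rest during this period, which we call a \textbf{printing}.
\end{lemma}

\begin{proof}
There is a wall at $p+1$. The descent ends with a failure at a main instruction $e_i$, at the \ty{stop} at the latest. Since the flag is $0$, the side remains high and the pointer turns up. For $i\leq j\leq nK$, let $w_j$ be the window just after $e_{j+1}$ has been crossed downwards. It has length at most $n$.

By condition 4 of Definition \ref{def:program}, the window is blank until block $m+1$ is reached. That block writes a wall at $a=p-2m$, followed by $0^{2m}$. For the rest of the descent the printer performs only backward operations, so it does not open this wall. Any machine that does open it lies in the window, and so its $\home$ is at a position $\geq p-n+1=a-m$. By Lemma \ref{lem:margin}, the wall at $p+1$ is not opened during the descent. By Lemma \ref{lem:window}, $\Phi^P(w_j)=w_j$ for all $j$.

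Let $v_j$ be the time taken by the pointer to go down from $e_{j+1}$ to $e_j$, and let $u_j$ be the time it takes to go back up. Each journey consists of $P$ beats, with the marker at the same position. Each of the $P$ boundaries on the way causes a delay in exactly one of the two directions. By \eqref{eq:beat},
\[
u_j+v_j\equiv0\pmod P .
\]

After the failed attempt at $e_i$ the window is $\Phi^{v_i}(w_i)$. Suppose inductively that, on the way up, the window just after the attempt at $e_j$ is $\Phi^{v_j}(w_j)$. Then the printer arrives at $e_{j+1}$ and finds $\Phi^{u_j+v_j}(w_j)=w_j$. This is exactly what the backward operation of $e_{j+1}$ produced. So the forward operation succeeds. If $j<nK$, it restores the window found there on the way down, which is $\Phi^{v_{j+1}}(w_{j+1})$. If $j=nK$, the printer has crossed the \ty{test}. No forward attempt has failed, so the flag is still $0$.
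\end{proof}

We can now show that one wall protects a long run of blanks, in the mean, against all continuations.

\begin{proposition}\label{prop:estimate}
Let $R\geq|A|$, and let $x\in X$ satisfy $x_{[-R-1,1]}=\wall\,0^{R+2}$. Then for every $N\geq1$,
\[
\frac1N\,\sharp\{0\leq t<N:T^tx_0\neq0\}\leq\frac{30}R .
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $x$ is finite. We divide the proof into two parts.

\medskip
\noindent Part 1: the history of the origin. At each time the origin has a \emph{guard}, which is initially the wall at $-R-1$. We claim that time splits into periods of four kinds.
\begin{enumerate}[(A)]
\item The guard is the wall, and the cells $[-R-1,1]$ are as in $x$.
\item The guard is a printer with flag $0$ and $n\geq R$, on its way from one \ty{test} to the other across the \ty{hold} instructions. Its core lies to the left of $-R$. Its marker is at a position $p\in[1,n]$ and is followed by a wall.
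\item The guard is such a printer, and is making a printing.
\item A machine is making a visit that began by opening or freezing the guard.
\end{enumerate}

By Remark \ref{rem:local}, a period (A) can end only with a visit. A period (B) can end only with a visit or with the guard crossing a \ty{test} downwards. In the second case, Lemma \ref{lem:print} shows that a period (C) follows, and after it a new period (B).

Consider a visit. Its first operation is performed with the marker to the left of $-R-1$. Just after it, the cells $[-R,0]$ are blank. Moreover, all cells from the visitor's marker up to the cell $1$ in case (A), or up to $p$ in case (B), are inert and are not walls. After a visit of type (i) or (ii) these cells are restored, as is the wall at $p+1$ in case (B), and the interrupted period resumes. In a visit of type (iii), the \ty{test} needs a wall. By Remark \ref{rem:local}(c) it can succeed only with the marker at a position $p'\geq1$. The visitor has made at most $n$ advances, where $n$ is its own parameter. So $p'\leq n$ and $n\geq R$. The visitor becomes the guard, and a period (B) begins. This proves the claim.

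It follows that the origin can be non-blank only in three situations.
\begin{enumerate}[(1)]
\item The head of the guard or of the visitor is on a trip and at a position $\geq0$.
\item The marker of the visitor is at $-1$ or at $0$.
\item The guard is making a printing.
\end{enumerate}

\medskip
\noindent Part 2: counting. We use the following observation. Let $B_1,B_2,\dots$ be sets of times. Suppose there are pairwise disjoint sets $B_1',B_2',\dots$ of non-negative times such that $B_k'$ precedes $B_k$ and $\sharp B_k\leq\e\,\sharp B_k'$. Then $\bigcup_kB_k$ contains at most $\e N$ elements of $[0,N)$.

The machine responsible for any of (1)--(3) is a printer with $n\geq R$ whose marker stays at positions $\leq n$. By (C2), each of its checks lasts at least $|\pi|(2\ell+2)\geq2n^2$ time steps. Let $D$ be the value of \eqref{eq:beat} for this printer when $y=-R$ and $r=0$. Then $D\geq2n^2\geq2(n+R)$ and $D\geq2(2\ell+2)$. Hence each of its beats lasts at most $3D$, and a beat with the marker at a position $\geq-R$ lasts at least $D$.

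In (1), a trip contributes at most $2n+2$ times. We compare it with the check just before it. The ratio is at most $(2n+2)/(2n^2)\leq2/R$.

In (2), a visit goes up once and down at most once, and in each direction it spends at most $KP$ beats at each position. So it contributes at most $4KP\cdot3D$ times. We compare these with the $(R-1)KP$ earlier beats of the visit in which the marker crossed $[-R,-2]$. The ratio is at most $12/(R-1)\leq16/R$.

In (3), a printing has at most $2(nK+1)P\leq4nKP$ beats. We compare it with the preceding passage across the \ty{hold} instructions, leaving out the times when the guard was frozen. That passage has at least $H\geq n^2KP$ beats. The ratio is at most $12/n\leq12/R$.

In each of the three cases the comparison sets are pairwise disjoint, because a guard that is a printer is frozen throughout every visit. Adding the three bounds gives $30/R$.
\end{proof}

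\begin{theorem}\label{thm:stable}
The Printer CA is not mean sensitive.
\end{theorem}

\begin{proof}
For $R\geq|A|$ let $U_R=\{x\in X:x_{[-2R-1,R+1]}=\wall\,0^{3R+2}\}$, and let $\mathbf0$ be the blank configuration. If $x\in U_R$ and $|i|\leq R$, then Proposition \ref{prop:estimate} applies to $\sigma^ix$, with $2R+i\geq R$ in place of $R$. Hence for all $N$,
\[
\frac1N\sum_{t<N}d(T^tx,\mathbf0)\leq\sum_{|i|\leq R}2^{-|i|}\,\frac{30}R+2^{-R}\leq\frac{90}R+2^{-R}.
\]
So the $\bar d$-diameter of the non-empty open set $U_R$ tends to $0$ as $R\to\infty$.
\end{proof}

\section{The Printer CA is mixing}

Throughout this section we fix $m\geq|A|$ and put $n=3m+1$, $K=|A|+3$ and $P=(n^n)!$. We also fix $H\geq n^2KP$ with $H\equiv-1\pmod P$. There are finitely many programs with these parameters. By (C3), we can choose $\ell$ so that all of them are accepted when the work and history tapes are empty, and so that $\gcd(\ell+1,P)=1$. Then $d(2\ell+2)$ runs through all even residues modulo $P$ as $d$ runs through $0,\dots,P$.

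All the printers that we construct below have these parameters and a core of length $\ell$. For a complete word $u$ of length $m$, write $u^+=u\,\wall\,0^{2m}$.

\begin{lemma}\label{lem:erase}
Let $u$ be a complete word of length $m$. Then $\Phi^P(u^+)=u^+$, and there is an arm $E(u)$ with the following property. Suppose that a printer with flag $0$ attempts the \ty{stop} of $E(u)$ from the high side, while its marker is followed by $u^+\wall$. Then its pointer moves up through $E(u)$ without failing and crosses the \ty{test}.
\end{lemma}

\begin{proof}
Let $a$ be the position of the wall that follows $u$. We choose the first $m$ blocks inductively, together with their delay bits.

Suppose that $e_1,\dots,e_j$ have been chosen and succeed, where $j<mK$. Let $w_j$ be the window just after $e_j$, with $w_0=u^+$. Complete the choice to a program in any way. The printer has not opened the wall at $a$, so Lemmas \ref{lem:margin} and \ref{lem:window} give $\Phi^P(w_j)=w_j$. The journey to $e_{j+1}$ takes $P$ beats. By \eqref{eq:beat}, the printer therefore finds there the window
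\[
\Phi^{d(2\ell+2)}(w_j),
\]
where $d\in\{0,\dots,P\}$ is the number of upward delays on the way. We are free to choose $d$. This window does not depend on the later instructions, or on the distance from the core to the marker.

Suppose that at the start of a block the window $w_j$ begins with $\home$. In the periodic orbit of ${}^\infty\wall\,w_j\,\wall^\infty$ this leftmost machine is never frozen. By Lemma \ref{lem:rest} it rests, so it is freezable at two times of opposite parity. Hence we can choose $d$ so that the printer finds it freezable. We let $e_{j+1}$ be a \ty{freeze}. If instead the window begins with a wall, we let $e_{j+1}$ be an \ty{open}.

In all cases the first cell of the window is now inert and is not a wall, and only the printer can change it. Fewer than $|I|$ instructions \ty{change} make it blank. We fill the rest of the block with \ty{idle} instructions, and the following \ty{advance} succeeds.

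After $m$ advances the marker is at $a-1$. No visit to the wall at $a$ is in progress, since a visitor does not rest and so the printer could not have passed it. By Lemma \ref{lem:margin} the window is $\wall\,0^{2m}$. The remaining blocks, which are prescribed by Definition \ref{def:program}, erase this word. Then the \ty{test} succeeds.
\end{proof}

\begin{theorem}\label{thm:mixing}
The Printer CA is mixing.
\end{theorem}

\begin{proof}
Let $U,V\subseteq X$ be non-empty open sets. It is enough to show that $U\cap T^{-t}V\neq\emptyset$ for all large even $t$, since we can then apply this to $U$ and $T^{-1}V$.

Finite points are dense. So for a large $m=2k+1$ there are complete words $u$ and $v$ whose cylinders on $[-k,k]$ are contained in $U$ and $V$, respectively. Let $\pi$ be a program with first arm $E(u)$ and second arm $E(v)$. The number
\[
B=|\pi|-1=2(nK+1)P+H+1
\]
is a multiple of $P$.

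For $g\geq0$, let $x^g$ be the following finite point. It has $u^+$ starting at position $-k$, and a marker at $-k-1$. To the left of the marker there is a printer with program $\pi$, whose core is separated from the marker by $g$ blanks. Its work and history tapes are empty and its flag is $0$. It is about to attempt the \ty{stop} of the first arm from the high side. All other cells are walls. Define $y^g$ in the same way, using $v^+$ and the \ty{stop} of the second arm.

Starting from $x^g$, the printer erases $u^+$ by Lemma \ref{lem:erase}. It then crosses the \ty{hold} instructions and makes a printing with the second arm. By Lemma \ref{lem:print}, it reaches the point in which it is about to cross the second \ty{test} upwards, with flag $0$ and an empty window. By Lemma \ref{lem:erase}, the same point is reached from $y^g$, with the pointer moving up all the way from the \ty{stop}. Since $T$ is injective, these two pasts agree. Hence the printing turns at the \ty{stop}, and
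\[
T^{t(g)}x^g=y^g,
\]
where $t(g)$ is the total duration of the $B$ beats in which the pointer crosses $\pi$.

By \eqref{eq:beat}, $t(g)$ is even and $t(g+1)=t(g)+2B$. After time $t(g)$ the window evolves under $\Phi$ for at least one beat, and a beat lasts more than $2g$ time steps. Since $\Phi^P(v^+)=v^+$, we obtain
\[
x^g\in U\cap T^{-(t(g)+jP)}V\qquad\text{whenever }0\leq jP\leq2g .
\]
As $g$ ranges over the integers $\geq B$, these times cover all large integers congruent to $t(0)$ modulo $P$.

It remains to vary this residue. By choosing the delay bits between the \ty{hold} instructions, we can add $d(2\ell+2)$ to $t(0)$ for any $d\in\{0,\dots,P\}$. This may also change $t_\pi$. But by \eqref{eq:beat}, that changes $t(0)$ by a multiple of $B$, and hence of $P$. So every even residue modulo $P$ is attained.
\end{proof}

\begin{theorem}\label{thm:main}
There is a reversible CA on a full shift that is topologically mixing and almost mean equicontinuous, and hence not mean sensitive. It has dense periodic points and preserves the uniform measure. The orbit of every transitive point converges in density to one constant configuration, and there is no ergodic invariant measure of full support.
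\end{theorem}

\begin{proof}
By Lemmas \ref{lem:rev} and \ref{lem:full}, the Printer CA is conjugate to a reversible CA on a full shift. It is mixing by Theorem \ref{thm:mixing} and not mean sensitive by Theorem \ref{thm:stable}. So it is almost mean equicontinuous by Theorem \ref{thm:dich}.

A reversible CA permutes the finitely many points of each spatial period, so its periodic points are dense. It preserves the uniform measure, because that is the unique measure of maximal entropy of the shift. The last two assertions follow from Proposition \ref{prop:structure}.
\end{proof}

A transitive CA on a full shift cannot have \emph{all} its points mean equicontinuous. Such a system would be uniquely ergodic \cite{LTY}, whereas a surjective CA preserves both the uniform measure and a measure on a periodic orbit. So the word ``almost'' cannot be removed from Theorem \ref{thm:main}. We do not know whether mean equicontinuity at every point is possible for any surjective CA other than the obvious ones. Without surjectivity it is possible, by \cite{Torma}.

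\begin{question}
Let $T$ be a surjective CA on a full shift such that every point is a mean equicontinuity point. Must some positive power of $T$ be the identity?
\end{question}

\end{document}
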